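\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\bda}{\mathbf b}
\newcommand{\cda}{\mathbf c}
\newcommand{\fda}{\mathbf f}
\newcommand{\pda}{\mathbf p}
\newcommand{\tda}{\mathbf t}
\newcommand{\uda}{\mathbf u}
\newcommand{\xda}{\mathbf x}
\newcommand{\yda}{\mathbf y}
\newcommand{\zda}{\mathbf z}

\title[Associated primes of powers of monomial ideals]
{A pigeonhole proof of the stability of associated primes of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

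\begin{abstract}
Let $I$ be a monomial ideal with $s$ generators of degree at most $d$. Using
the pigeonhole principle, we show that $\Ass(I^n/I^{n+1})$ does not depend on
$n$ for $n\geq s^sd^{s-1}$. This gives a short proof of a theorem of
L.~T.~Hoa.
\end{abstract}

\maketitle

\section*{Introduction}

For an ideal $I$ of a Noetherian ring, M.~Brodmann \cite{B} proved that the set
$\Ass(I^n/I^{n+1})$ is eventually independent of $n$. His theorem does not say
from which power on this happens. Suppose that $I$ is a non-zero proper
monomial ideal of a polynomial ring $R=K[t_1,\dots,t_r]$ over a field, with $s$
minimal generators of maximal degree $d$. In this case L.~T.~Hoa
(\cite{H}, Theorem 2.12) showed that the set is constant for $n\geq B$, where
\begin{align*}
B=\max\bigl\{\,&d(rs+s+d)(\sqrt r)^{r+1}(\sqrt2\,d)^{(r+1)(s-1)},\\
&s(s+r)^4s^{r+2}d^2(2d^2)^{s^2-s+1}\,\bigr\}.
\end{align*}
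The two terms come from two separate arguments. One bounds the generating
degrees of a local cohomology module, and shows that the sets eventually
decrease. The other studies Ratliff--Rush closures and applies a result of
S.~McAdam and P.~Eakin \cite{ME}, to show that they eventually increase.

C.~Heuberger, J.~Rath and R.~Rissner \cite{HRR} generalized the first argument
and lowered the first term. Recently T.~N.~Trung \cite{T} obtained much better
bounds for the stability itself: the sets $\Ass(R/I^n)$ are constant from
$\min\{r,s\}(s-1)d^{\min\{r-1,s-2\}}$ on if $s\geq2$, and from
$\frac14(4ed)^{r-1}$ on if $r\geq 3$. His proof combines estimates for
circuits, Graver bases and proximity in integer programming with localization,
the socle of a quotient of the Rees algebra, and the compact faces of the Newton
polyhedron.

Our purpose is to prove Hoa's theorem without these tools. The bound we obtain,
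$s^sd^{s-1}$, is smaller than $B$, though larger than the first bound of Trung.
Instead of following one prime at a time, we follow all the ideals $I^{n+1}:v$,
where $v$ is a monomial of $I^n$. If $n$ is large, some generator $u_i$ of $I$
occurs many times in $v$, and we show that then
\[
I^{n+2}:u_iv=I^{n+1}:v .
\]
Read from right to left, this equality shows that no associated prime is lost.
Read from left to right, it shows that none is gained.

Several ideas are borrowed. Membership in $I^n$ is expressed by linear
constraints, as in \cite{H}, where the technique is credited to B.~Fields.
Replacing two solutions $\xda,\yda$ by $\xda-\pda,\yda+\pda$ is the usual step
in proximity theorems, see \cite{CGST}; it is also used in \cite{T}. We find
$\pda$ by Dirichlet's simultaneous approximation. That such an approximation
respects linear forms with small integer coefficients is the idea of A.~Frank
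and \'E.~Tardos \cite{FT}. No result of these papers is used in the proof.

There are two sections. Section 1 contains an exchange lemma for integer
solutions of linear constraints. In Section 2 we deduce from it the above
equality (Proposition \ref{cancel}) and the main result (Theorem \ref{main}).
We close with a remark and an example on the size of the constant involved.

\section{Exchanging integer solutions of linear constraints}

Let $r,s,d$ be positive integers, and put
\[
N=(sd)^{s-1}.
\]
Given $a_{ij}\in\{0,1,\dots,d\}$ and $b_j\in\Zset$, let $S$ be the set of
integer solutions of the system
\begin{equation}\label{system}
\begin{cases}
a_{1j}x_1+\cdots+a_{sj}x_s\leq b_j\quad (j=1,\dots,r),\\
x_1\geq0,\dots,x_s\geq0.
\end{cases}
\end{equation}
For a real vector $\zda$ we write $\|\zda\|_*=\max_k|z_k|$, and we take the
integer part $\lfloor\zda\rfloor$ coordinatewise.

\begin{Lemma}\label{exchange}
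Let $\xda,\yda\in S$, and suppose that $x_i>N$ for some $i$. Then there are
$\xda',\yda'\in S$ such that
\[
\xda'+\yda'=\xda+\yda,\qquad x'_i>0,\qquad y'_i>0.
\]
\end{Lemma}

\begin{proof}
If $y_i>0$, take $\xda'=\xda$ and $\yda'=\yda$. Assume that $y_i=0$, and put
$\zda=(\xda-\yda)/x_i$, so that $z_i=1$. The $N+1$ vectors
\[
\fda_k=k\zda-\lfloor k\zda\rfloor\qquad(k=0,\dots,N)
\]
have $i$-th coordinate zero. Hence they lie in a copy of $[0,1)^{s-1}$, which is
the union of $N$ half-open cubes of side $1/(sd)$. Choose $k<l$ such that
$\fda_k$ and $\fda_l$ lie in the same cube. Then $q=l-k$ and the integer vector
$\pda=\lfloor l\zda\rfloor-\lfloor k\zda\rfloor$ satisfy
\[
0<p_i=q\leq N<x_i,\qquad
\|\pda-q\zda\|_*=\|\fda_k-\fda_l\|_*<\frac1{sd}.
\]
Put $\xda'=\xda-\pda$ and $\yda'=\yda+\pda$. Their sum is $\xda+\yda$, and their
$i$-th coordinates $x_i-q$ and $q$ are positive.

Since $0<q<x_i$, the points $\xda-q\zda$ and $\yda+q\zda$ lie on the segment
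from $\xda$ to $\yda$, so they are real solutions of \eqref{system}. Each linear
form in \eqref{system} has $s$ coefficients between $0$ and $d$, so its value at
$\pda-q\zda$ has absolute value less than $1$. Thus $\xda'$ and $\yda'$ can
violate a constraint only by less than $1$. As both sides of each constraint are
then integers, there is no violation, and $\xda',\yda'\in S$.
\end{proof}

\section{Stability of colon ideals and of associated primes}

Let $I\subset R=K[t_1,\dots,t_r]$ be generated by the non-constant monomials
\[
u_i=t_1^{a_{i1}}\cdots t_r^{a_{ir}}\qquad(i=1,\dots,s)
\]
of degree at most $d$, and keep $N=(sd)^{s-1}$. For $\xda\in\Nset^s$ put
$\uda^{\xda}=u_1^{x_1}\cdots u_s^{x_s}$ and $|\xda|=x_1+\cdots+x_s$. Then
$\uda^{\xda}$ divides $\tda^{\bda}=t_1^{b_1}\cdots t_r^{b_r}$ exactly when
$\xda$ solves \eqref{system}.

\begin{Proposition}\label{cancel}
Let $n\geq N$, and let $v$ be a monomial in $u_i^NI^{n-N}$. Then
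\[
I^{n+2}:u_iv=I^{n+1}:v.
\]
\end{Proposition}

\begin{proof}
Both sides are monomial ideals, and the inclusion $\supseteq$ is clear. Let $w$
be a monomial with $u_ivw\in I^{n+2}$. Write $u_ivw=\tda^{\bda}$, and let $S$ be
the set of integer solutions of \eqref{system} for this $\bda$. Since
$\tda^{\bda}$ belongs to both $u_i^{N+1}I^{n-N}$ and $I^{n+2}$, there are
$\xda,\yda\in S$ with
\[
x_i>N,\qquad |\xda|=n+1,\qquad |\yda|=n+2.
\]
Take $\xda',\yda'$ as in Lemma \ref{exchange}. Since $|\xda'|+|\yda'|=2n+3$, one
of the two, call it $\cda$, has $|\cda|\geq n+2$. Now $\uda^{\cda}$ divides
$u_ivw$ and $c_i>0$. Hence $\uda^{\cda}/u_i$ is a product of at least $n+1$
generators which divides $vw$, and so $vw\in I^{n+1}$.
\end{proof}

Consider the sets of ideals
\[
\Ccal_n=\{\,I^{n+1}:v\mid v\text{ is a monomial in }I^n\,\}.
\]
The next lemma is standard. We recall how it follows from the fact that the
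associated primes of a monomial ideal are monomial ideals (\cite{HH},
Section 1.3).

\begin{Lemma}\label{witness}
$\Ass(I^n/I^{n+1})$ is the set of prime ideals in $\Ccal_n$.
\end{Lemma}

\begin{proof}
A prime in $\Ccal_n$ is associated by definition. Conversely, let
$\pfrak=I^{n+1}:f$ be prime, where $f\in I^n$. It is a monomial ideal, because
it belongs to $\Ass(R/I^{n+1})$. The monomials $v_1,\dots,v_m$ occurring in $f$
lie in $I^n$, and a monomial multiplies $f$ into $I^{n+1}$ if and only if it
does so for each $v_k$. Therefore $\pfrak=\bigcap_k(I^{n+1}:v_k)$. Being prime,
$\pfrak$ equals one of these ideals.
\end{proof}

We come to the main result.

\begin{Theorem}\label{main}
For all $n\geq s^sd^{s-1}$ we have $\Ccal_n=\Ccal_{n+1}$, and hence
\[
\Ass(I^n/I^{n+1})=\Ass(I^{n+1}/I^{n+2}).
\]
In particular, $\Ass(I^n/I^{n+1})=\Ass(I^B/I^{B+1})$ for all $n\geq B$, where
$B$ is Hoa's number from the Introduction (rounded in either direction if it is
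not an integer).
\end{Theorem}

\begin{proof}
Let $n\geq s^sd^{s-1}=sN$. A monomial $v\in I^n$ is divisible by a product of
$n$ generators, in which some $u_i$ occurs at least $N$ times. By Proposition
\ref{cancel},
\[
I^{n+1}:v=I^{n+2}:u_iv\in\Ccal_{n+1}.
\]
A monomial $v'\in I^{n+1}$ is divisible by a product of $n+1>sN$ generators, in
which some $u_i$ occurs at least $N+1$ times. So $v'=u_iv$ for a monomial
$v\in u_i^NI^{n-N}$, and by the same proposition
\[
I^{n+2}:v'=I^{n+1}:v\in\Ccal_n.
\]
Thus $\Ccal_n=\Ccal_{n+1}$, and Lemma \ref{witness} gives the equality of the
associated primes. The last assertion follows because $s\leq2^{s-1}$, so that
\[
s^sd^{s-1}\leq(2d^2)^{s^2-s}\leq B.\qedhere
\]
\end{proof}

\begin{Remark}
Lemma \ref{exchange} also holds with $N=(sd)^r$. Indeed, the $r$ forms
$a_{1j}x_1+\cdots+a_{sj}x_s$ take values in $[0,sd)$ at each $\fda_k$. So we can
choose $k<l$ such that, for every $j$, the values at $\fda_k$ and $\fda_l$ have
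the same integer part. Then all the linear forms in \eqref{system}, including
the coordinates, have absolute value less than $1$ at
$\pda-q\zda=\fda_k-\fda_l$, and the proof ends as before. Consequently
$\Ass(I^n/I^{n+1})$ is also constant for $n\geq s(sd)^r$. Two minimal generators
cannot agree in their first $r-1$ exponents, so we may assume that
$s\leq(d+1)^{r-1}$. For fixed $r$ this gives a bound which is polynomial in $d$.
Such a bound, with a much smaller exponent, was first found by Trung \cite{T}.
\end{Remark}

For $s=2$ we have $N=2d$. The following example shows that in this case
Proposition \ref{cancel} does require an exponent growing linearly with $d$.

\begin{Example}
Let $d\geq3$, $u_1=t_1^d$, $u_2=t_1^{d-1}t_2$ and $v=u_1^{d-2}t_2^d$. Then
$u_1v=u_2^d\in I^d$. However $v\notin I^{d-1}$, because every element of
$I^{d-1}$ is divisible by $t_1^{(d-1)^2}$, while the exponent of $t_1$ in $v$ is
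$(d-1)^2-1$. Hence the proposition fails for $n=d-2$ if $N$ is replaced by
$d-2$.
\end{Example}

\begin{thebibliography}{CGST}

\bibitem[B]{B} M. Brodmann, \emph{Asymptotic stability of $\Ass(M/I^nM)$},
Proc. Amer. Math. Soc. \textbf{74} (1979), 16--18.

\bibitem[CGST]{CGST} W. Cook, A. M. H. Gerards, A. Schrijver and \'E. Tardos,
\emph{Sensitivity theorems in integer linear programming}, Math. Programming
\textbf{34} (1986), 251--264.

\bibitem[FT]{FT} A. Frank and \'E. Tardos, \emph{An application of simultaneous
Diophantine approximation in combinatorial optimization}, Combinatorica
\textbf{7} (1987), 49--65.

\bibitem[HH]{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts
in Mathematics 260, Springer, 2011.

\bibitem[HRR]{HRR} C. Heuberger, J. Rath and R. Rissner, \emph{Stabilization of
associated prime ideals of monomial ideals -- Bounding the copersistence index},
Linear Algebra Appl., doi:10.1016/j.laa.2024.11.020; arXiv:2310.13431.

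\bibitem[H]{H} L. T. Hoa, \emph{Stability of associated primes of monomial
ideals}, Vietnam J. Math. \textbf{34} (2006), 473--487; arXiv:0705.2309.

\bibitem[ME]{ME} S. McAdam and P. Eakin, \emph{The asymptotic Ass}, J. Algebra
\textbf{61} (1979), 71--81.

\bibitem[T]{T} T. N. Trung, \emph{Polynomial bounds for the stability of
associated primes of monomial ideals}, preprint (2026), arXiv:2610.25422.

\end{thebibliography}

\end{document}
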